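# Distributed Nash Equilibrium Seeking in All Smooth Concave Games by Inertial Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consensus-based strategies let players who communicate only with their neighbors find a Nash equilibrium. Their convergence proofs require monotonicity, diagonal dominance or similar structure. This paper removes that requirement. A second-order consensus protocol is designed whose inertia carries the players' estimates along a homotopy curve, through its turning points, to an equilibrium. Each player broadcasts one vector, with one more entry than the action profile. The actions converge to the set of Nash equilibria in every smooth concave game with compact convex action sets, on every connected graph, for almost every value of a privately chosen prior and every sufficiently small initial speed. The same holds for unconstrained games under a boundedness condition. A restarted version needs no tuning. For unconstrained games with regular equilibria, convergence to a single equilibrium is exponential. For monotone or diagonally dominant games, an approximate equilibrium is reached in polynomial time.

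**Keywords:** Nash equilibrium; non-monotone games; second-order consensus; homotopy; neighboring communication

## I. INTRODUCTION

Games model the interaction of self-interested agents in power grids, communication networks and multi-robot systems. In such systems a player often cannot observe most of the actions on which its payoff depends. Ye and Hu [1] asked for a strategy that finds a Nash equilibrium, given that one exists, using only communication between neighbors. They combined leader-following consensus with gradient play, and proved local convergence under diagonal dominance and non-local convergence under strong monotonicity.

A large literature followed (see the survey [2]). Passivity was exploited in [3] and proximal-point iterations in [4]. Hypomonotone games satisfying further inequalities were treated in [5], and rates for merely monotone games were derived in [6]. The recent design in [7] separates estimation from equilibrium seeking and is applied to strongly monotone games. To our knowledge, all global convergence results of this type assume monotonicity, a quantitative relaxation of it, a contraction property or a potential.

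Existence of an equilibrium needs none of these. Concavity in each player's own action and compactness suffice [8]. Better analysis of gradient play cannot close this gap, since there are three-player quadratic games whose unique equilibrium is unstable for every choice of gains (Example 1).

The idea of this paper is to let the estimates coast. A curve of regularized equilibria joins an arbitrary prior to the Nash equilibria. The estimates are treated as particles with mass, joined by springs along the edges of the graph. Each player adds a spring that enforces its own optimality condition. Dampers resist the stretching of the springs but leave motion along the curve free. After a small initial push, the network follows the curve.

**Related works:** Following a curve to an equilibrium is a classical centralized technique. Examples include the tracing procedure [9], probability-one homotopies [10], the logit equilibrium curve [11], the global Newton method [12] and the ridge-following method [13]. The curve used here is that of [10], [11]. These methods obtain the direction of motion from a Jacobian that involves all the payoffs. A network could emulate them by flooding that Jacobian at every step, or it could search at random as in [14]. The question addressed here is whether a consensus protocol, in which only estimates are exchanged, can do the job.

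Obstructions for uncoupled or memoryless dynamics appear in [15]–[17]. They do not apply here, because the players communicate, carry auxiliary states and start in a prescribed way. The cost of evaluating Nash-convergent updates in finite games is studied in [18], [19].

Several ingredients are borrowed. They are the realization of constraints by stiff potentials [20], Hessian-driven damping [21] and second-order consensus [22]. Lemma 3 is a quantitative Sard theorem in the spirit of [23], and it averages a condition number along homotopy curves as in [24].

The contributions are the following.

1. A consensus-based strategy is shown to converge in every smooth concave game with compact action sets, degenerate games included (Theorem 1). With restarts, it needs no bound on the game or the graph (Corollary 1).
2. In the unconstrained setting of [1], non-local exponential convergence is obtained with nonsingularity and a boundedness condition in place of dominance or monotonicity (Theorem 2).
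3. The convergence time is bounded explicitly. The bound is polynomial in monotone and dominant games, and polynomial in the inverse accuracy for all games of a fixed dimension (Theorem 3).

Section II states the problem, and Section III presents the strategy and the results. Section IV gives two examples and Section V concludes. All proofs are in Section VI.

## II. PROBLEM FORMULATION

**Problem 1.** There are $N\ge2$ players. Player $i$ chooses $x_i$ in a nonempty closed convex set $X_i\subseteq\mathbb R^{n_i}$ to maximize $f_i(x)$, where $x\in X=\prod_iX_i\subseteq\mathbb R^n$. It knows $f_i$ and $X$, and it exchanges messages only with its neighbors in a graph. Design a strategy under which the actions converge to a Nash equilibrium.

A profile $x^*\in X$ is a *Nash equilibrium* if $f_i(x^*)\ge f_i(x_i,x^*_{-i})$ for all $i$ and all $x_i\in X_i$. Let $g=(\nabla_{x_1}f_1,\dots,\nabla_{x_N}f_N)$ and $P=[0,1]^n$.

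**Assumption 1.** The graph is undirected and connected, with adjacency entries $a_{ij}\in\{0,1\}$.

**Assumption 2.** Each $f_i$ is $C^3$ on an open set containing $X$ and is concave in $x_i$.

**Assumption 3.** One of the following holds.

- (a) $X$ is compact.
- (b) $X=\mathbb R^n$, and the set $\{x: x-\tau g(x)\in P\text{ for some }\tau\ge0\}$ is bounded.

The Nash equilibria are exactly the zeros in $X$ of the continuous *residual*

$$r(x)=\max_{y\in X}\,g(x)\cdot(y-x)\ \text{ in case (a)},\qquad r(x)=|g(x)|\ \text{ in case (b)}.$$

**Remark 1.** Case (a) is the standard existence hypothesis, and (b) is a Leray–Schauder condition. Call the game *monotone* if $(g(x)-g(y))\cdot(x-y)\le0$ on $X$. Condition (b) holds in every unconstrained monotone game with an equilibrium $x^*$, since $x-\tau g(x)=p$ then implies $|x-x^*|\le|p-x^*|$. It also holds if, for all large $x$, some coordinate $j$ of largest modulus has $x_jg_j(x)<0$. It therefore covers the strongly monotone games and the dominant quadratic games of [1].

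## III. MAIN RESULTS

*Strategy design:* Actions are represented by unconstrained scores through a *choice map* $Q:\mathbb R^n\to X$. In case (b), $Q(u)=u$. In case (a), $Q$ is the gradient of a convex $C^3$ function, has bounded first and second derivatives, and satisfies

$$u\cdot(y-Q(u))\le\nu\qquad\text{for all }u\in\mathbb R^n,\ y\in X, \tag{1}$$

for some constant $\nu$. Such a map exists for every compact convex set (Section VI-A). On a product of simplices one may use the softmax map. Put $G=g\circ Q$, and note that player $i$ can evaluate the block $G_i$.

Player $i$ privately picks its block $p_i$ of a *prior* $p\in P$. Let $\varphi(s)=0$ for $s\le0$ and $\varphi(s)=s^3/(1+s^2)$ for $s\ge0$. Define

$$H(u,s)=u-p-\varphi(s)G(u), \tag{2}$$

with blocks $H_i$. Player $i$ holds an estimate $z^i=(u^i,s^i)\in\mathbb R^{n+1}$, plays $x_i=Q_i(u^i)$, and broadcasts $m^i=z^i+\dot z^i$. Its update is

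$$\ddot z^i=-\gamma(t)\dot z^i-\sum_{j}a_{ij}(m^i-m^j)-DH_i(z^i)^T\big(H_i(z^i)+DH_i(z^i)\dot z^i\big). \tag{3}$$

The friction is either $\gamma=0$ or $\gamma(t)=\delta/(1+\delta t)$, where $\delta>0$ is small. The initial conditions are

$$s^i(0)=-1,\qquad \dot s^i(0)=\delta,\qquad \sum_i\big(|u^i(0)-p|^2+|\dot u^i(0)|^2\big)\le\Delta^2 . \tag{4}$$

The bound $\Delta$ is arbitrary, so no player needs to know the others' priors.

*Insight into the strategy design:* Let $z=(z^1,\dots,z^N)$. Let $R(z)$ stack the vectors $H_i(z^i)$ and, for each edge $\{i,j\}$, the difference $z^i-z^j$. With $J=DR(z)$, the closed loop is

$$\ddot z+\gamma\dot z+J^T(R+J\dot z)=0 . \tag{5}$$

The energy $E=\frac12|\dot z|^2+\frac12|R|^2$ satisfies

$$\dot E=-\gamma|\dot z|^2-|J\dot z|^2 . \tag{6}$$

In particular, solutions exist for all $t\ge0$.

The equation $R=0$ says that all estimates agree and lie on $\{H=0\}$. For almost every prior, this set contains a curve that starts at $u=p$ and along which $s\to\infty$ and $r(Q(u))\to0$. The parameter $s$ need not be monotone on this curve. The tangent of the curve lies in the kernel of $J$, so the last term of (6) does not resist motion along it. Inertia keeps the orientation at turning points, which a centralized method would obtain from the sign of a determinant.

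### A. General Concave Games

**Theorem 1.** Let Assumptions 1–3 hold. For almost every $p\in P$ and every $\Delta>0$ there is $\delta^*>0$ such that, for each $\delta\in(0,\delta^*)$, every solution of (2)–(4) with $\gamma=\delta/(1+\delta t)$ has the following properties.

1. The estimates reach consensus, and the distance from $x(t)$ to the set of Nash equilibria tends to zero.
2. The profile $x(t)$ converges to a single Nash equilibrium in each of these cases:
   - the game has finitely many equilibria;
   - the payoffs are real analytic and $Q$ is the identity or the softmax map.

   The limit does not depend on the graph, on $\delta$ or on the initial estimates.

*Proof:* Given in Section VI-E.

As in [1], the threshold $\delta^*$ depends on the game. Restarts remove this dependence.

**Corollary 1.** Let Assumptions 1–3 hold. For $m=1,2,\dots$, let the players reset $u^i=\dot u^i=0$ and run (2)–(4) with $\gamma=0$ and $\delta=2^{-m}$ for a time $(m+1)2^m$. Let player $i$ play the final value of $Q_i(u^i)$ throughout the next run. Then, for almost every $p\in P$, the played actions satisfy the conclusions of Theorem 1.

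*Proof:* Given in Section VI-E.

**Remark 2.** The proofs do not use the product structure of $X$. They therefore apply to any compact convex set of shared constraints, where the limit points are Rosen's normalized equilibria [8]. Without concavity they still give convergence to the zeros of $r$, that is, to first-order equilibria.

### B. Unconstrained Games with Regular Equilibria

An equilibrium $x^*$ is *regular* if $Dg(x^*)$ is nonsingular. By Sard's theorem, all equilibria are regular after almost every perturbation $f_i\mapsto f_i+b_i\cdot x_i$. In this case the homotopy can be completed at a finite value of $s$. Take a $C^2$ function $\lambda$ that equals $0$ for $s\le0$, equals $1$ for $s\ge1$ and has $\lambda'>0$ in between. Replace (2) by

$$H(u,s)=(1-\lambda(s))(u-p)-\lambda(s)g(u). \tag{7}$$

**Theorem 2.** Let Assumptions 1, 2 and 3(b) hold, and let all equilibria be regular. For almost every $p\in P$ there is a Nash equilibrium $x^*$ with the following property. For every $\Delta>0$ there is $\delta^*>0$ such that, for each $\delta\in(0,\delta^*)$, every solution of (3), (4), (7) with $\gamma=0$ satisfies $u^i(t)\to x^*$ exponentially for all $i$. The exponent does not depend on $\delta$.

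*Proof:* Given in Section VI-F.

### C. Convergence Time

Call $(u,\tau)$ *admissible* if $\tau\ge0$ and $u-\tau G(u)\in P$. Fix $L\ge1$ such that $Q$ is $L$-Lipschitz and every admissible pair satisfies

$$|u|_\infty\le L(1+\tau),\qquad \tau\, r(Q(u))\le L,\qquad \|Dg(Q(u))\|\le L, \tag{8}$$

with $|G|,\|DG\|,\|D^2G\|\le L$ within distance one of $u$.

Such an $L$ exists. In case (b), admissible $u$ are bounded and $\tau|g(u)|=|u-p|$. In case (a), $G$ and its first two derivatives are bounded. Moreover, for $x=Q(u)$ and $y\in X$, (1) gives

$$\tau g(x)\cdot(y-x)=(u-p)\cdot(y-x)\le\nu+\sqrt n\,\operatorname{diam}X.$$

Call an unconstrained game *dominant* if $-\partial g_j/\partial x_j\ge\sum_{l\ne j}|\partial g_j/\partial x_l|$ everywhere, for every coordinate $j$.

**Theorem 3.** There is an absolute constant $C$ with the following property. Let Assumptions 1–3 hold, let $\varepsilon,\beta\in(0,1)$, and put $\Theta=2nL(1+\Delta)/\varepsilon$. Run (2)–(4) with $\gamma=0$, and let $t_\varepsilon$ be the first time at which $s^1=1+L/\varepsilon$. In each of the two cases below, $t_\varepsilon\le\delta^{-2}$, and $x(t_\varepsilon)$ is within $\varepsilon$ of a point of $X$ with residual at most $\varepsilon$.

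1. The game is monotone or dominant, $p\in P$ is arbitrary, and $\delta\le\Theta^{-C}$.
2. The game is arbitrary, $\delta\le(\Theta/\beta)^{-Cn^2}$, and $p$ lies outside a subset of $P$ of measure at most $\beta$.

*Proof:* Given in Section VI-G.

**Remark 3.** A bound polynomial in $n$ should not be expected in case 2. Approximate equilibria of binary-action games already require communication exponential in the number of players [25]. The exponent $n^2$ is not claimed to be optimal. In case 1, methods designed for monotone games have much better exponents. The point is that one strategy covers both cases.

## IV. EXAMPLES

Both examples are worked out by hand.

**Example 1.** Three scalar players have payoffs

$$f_i=-\tfrac12x_i^2-x_i(2x_{i+1}+x_{i+2}),$$

with indices modulo 3. Then $g(x)=Bx$, where $B$ is a circulant matrix with eigenvalues $-4$ and $(1\pm\sqrt{-3})/2$. The origin is the unique equilibrium. For positive gains $k_i$, the characteristic polynomial of $\operatorname{diag}(k_i)B$ is

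$$\mu^3+(k_1+k_2+k_3)\mu^2-(k_1k_2+k_1k_3+k_2k_3)\mu+4k_1k_2k_3 .$$

It has a negative coefficient, and hence a root with positive real part. So for every choice of gains and graph, the strategy of [1] is unstable once its time-scale parameter is small.

On the other hand, $B$ is normal and has no eigenvalue in $[0,\infty)$. Thus $(I-\tau B)^{-1}$ is bounded for $\tau\ge0$, Assumption 3(b) holds, and Theorem 2 applies.

**Example 2.** Two scalar players have $f_i=-\frac12x_i^2+x_ih(x_{3-i})$, where $h(y)=2+8y^4/(1+y^4)$. The solution curve of (7) from $p=0$ is $x_1=x_2=y$, $\lambda=y/h(y)$. It has $\lambda=17/84$ at $y=1/2$ and $\lambda=1/6$ at $y=1$, and it reaches $\lambda=1$ only later. The curve therefore turns back, and a strategy that increases $\lambda$ monotonically cannot stay on it.

## V. CONCLUSION

Neighboring communication of estimates suffices to reach Nash equilibria in all smooth concave games with compact action sets. Convergence is exponential for regular unconstrained games, and the time is polynomial for monotone or dominant ones. The strategy uses second derivatives of each player's own payoff and a common initialization of $s^i$, and its worst-case time is exponential in the dimension. Directed graphs, switching graphs and persistent noise are not covered.

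## VI. APPENDIX

Throughout, $C$ denotes an absolute constant whose value may change from line to line.

### A. Basics on Graphs and Choice Maps

Let $\mathcal L$ be the graph Laplacian, so that $\|\mathcal L\|\le N$. Applying the Cauchy–Schwarz inequality along paths gives

$$y^T\mathcal Ly\ge N^{-2}|y|^2\ \ \text{if }\textstyle\sum_jy_j=0,\qquad y^T\mathcal Ly+y_i^2\ge N^{-2}|y|^2\ \ \text{for all }y\text{ and }i. \tag{9}$$

Let $X$ be compact and convex, of dimension $d$. Following [26], take $Q(u)=\nabla\log\int_Xe^{u\cdot x}dx$, with Lebesgue measure on the affine hull of $X$. Then $Q(u)$ is the mean of a probability measure on $X$. Its first two derivatives are central moments of that measure, so they are bounded.

For $y\in X$ and $0<t\le1$ we have $y+t(X-y)\subseteq X$. Hence $t^d\int_Xe^{tu\cdot(x-y)}dx$ is maximized over $(0,1]$ at $t=1$. Its derivative there is nonnegative, which is (1) with $\nu=d$. For the softmax map, (1) holds with $\nu=\sum_i\log n_i$.

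### B. Inertial Motion Along a Curve

Let $R$ be any $C^2$ map between Euclidean spaces, and let $\Gamma$ be a unit-speed $C^2$ curve on $\mathbb R$ with $R\circ\Gamma=0$. Call $\ell$ *$K$-regular* if

- $|\Gamma''(\ell)|\le K$;
- $|DR(\Gamma(\ell))w|\ge|w|/K$ for all $w\perp\Gamma'(\ell)$;
- $\|DR\|,\|D^2R\|\le K$ within distance one of $\Gamma(\ell)$.

**Lemma 1.** There is an absolute constant $c_0>0$ with the following property. Let $v>0$ and $K\ge1$ be $C^1$ functions on an interval $I$ with left endpoint $t_0$. Put $\gamma=-\dot v/v$, and suppose that

$$0\le\gamma\le v,\qquad 0\le\dot K\le vK,\qquad K^8v\le c_0,\qquad \int_IK^8v^2\,dt\le c_0 .$$

Let $\Lambda\in(0,\infty]$, and suppose that every $\ell\in[0,\min(\Lambda,2\int_{t_0}^tv)]$ is $K(t)$-regular. Let $z$ solve (5) with

$$z(t_0)=\Gamma(0)+e_0,\qquad \dot z(t_0)=v(t_0)\Gamma'(0)+w_0,$$

where $e_0,w_0\perp\Gamma'(0)$ and $|e_0|^2+|w_0|^2\le v(t_0)^4$. Then there is a function $\ell(t)$ with $\ell(t_0)=0$, defined on $I$ or until it reaches $\Lambda$, such that

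$$v/2\le\dot\ell\le2v,\qquad |z-\Gamma(\ell)|+|\dot z-v\Gamma'(\ell)|\le v/2 .$$

*Proof:* Define $\ell(t)$ by continuing the solution of $(z-\Gamma(\ell))\cdot\Gamma'(\ell)=0$ from $\ell(t_0)=0$. Put

$$e=z-\Gamma(\ell),\quad \pi=\dot z\cdot\Gamma',\quad w=\dot z-\pi\Gamma',\quad \rho^2=|e|^2+|w|^2,\quad q=J\dot z .$$

The implicit function theorem applies while $|e\cdot\Gamma''|<1$, and it gives $\dot\ell=\pi/(1-e\cdot\Gamma'')$. Work on the maximal interval on which $\ell\le\Lambda$ and

$$\rho\le v,\qquad |\pi-v|\le v/4,\qquad v/2\le\dot\ell\le2v. \tag{10}$$

These three inequalities are strict at $t_0$. On this interval, $\ell(t)$ is $K(t)$-regular.

*Step 1: Taylor estimates.* Let $J_0=DR(\Gamma(\ell))$. We have $J_0\Gamma'=0$, $\|J-J_0\|\le K|e|$, $|\dot z|\le3v$ and $K^2|e|\le1$. It follows that

$$\frac{|e|}{2K}\le|R|\le K|e|,\qquad |R-Je|\le K|e|^2,\qquad |J\Gamma'|\le K|e|,\qquad |q-J_0w|\le3Kv|e|. \tag{11}$$

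In particular $|R|+|q|\le CK\rho$. Since $|J_0w|\ge|w|/K$, we also have

$$|q|^2\ge\frac{|w|^2}{2K^2}-9K^2v^2\rho^2 . \tag{12}$$

*Step 2: tangential motion.* By (5) and $\Gamma'\cdot\Gamma''=0$,

$$\dot\pi+\gamma\pi=-(J\Gamma')\cdot(R+q)+\dot\ell\,w\cdot\Gamma''.$$

Using (10) and (11),

$$|\dot\pi+\gamma\pi|\le CK^2v\rho. \tag{13}$$

*Step 3: transverse motion.* Let $U=E-\frac12\pi^2=\frac12|w|^2+\frac12|R|^2$ and $S=e\cdot\dot z=e\cdot w$. By (6) and (13),

$$\dot U=-\gamma|w|^2-|q|^2-\pi(\dot\pi+\gamma\pi)\le-|q|^2+CK^2v^2\rho .$$

Next, $\dot e=\dot z-\dot\ell\,\Gamma'$ and $\pi-\dot\ell=-\dot\ell\,e\cdot\Gamma''$. Using (11), $\gamma\le v$ and $\rho\le v$,

$$\begin{aligned}\dot S&=|w|^2+\pi(\pi-\dot\ell)-\gamma S-(Je)\cdot(R+q)\\&\le|w|^2-\tfrac12|R|^2+\tfrac12|q|^2+CK^2v^2\rho .\end{aligned}$$

Set $\eta=1/(8K^2)$ and $W=U+\eta S$. By (11), $|\eta S|\le U/4$ and $\rho^2\le8K^2U$. Also $|\dot\eta S|\le v^2\rho$. Combining the bounds on $\dot U$ and $\dot S$ with (12) gives

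$$\dot W\le-\eta|w|^2-\tfrac\eta2|R|^2+CK^2v^2\rho\le-\frac{W}{10K^2}+C_1K^3v^2\sqrt W,$$

where $C_1$ is absolute.

Let $Y=bK^5v^2$ with $b=\max(2,20C_1)$. At $t_0$ we have $W\le K^2v^4<Y^2$. Wherever $W=Y^2$,

$$\dot W\le-\frac{Y^2}{20K^2}<-4vY^2\le\frac{d}{dt}Y^2,$$

provided $c_0<1/80$. Hence $W\le Y^2$ throughout, and $\rho\le CK^6v^2\le Cc_0v$.

*Step 4: closing the argument.* By (13),

$$\Big|\frac d{dt}\frac\pi v\Big|=\frac{|\dot\pi+\gamma\pi|}v\le CK^8v^2 .$$

Thus $|\pi/v-1|\le Cc_0$. Moreover $|e\cdot\Gamma''|\le c_0$. For small $c_0$, the inequalities (10) therefore hold with a uniform margin, so they persist on $I$ until $\ell$ reaches $\Lambda$. The same bounds give $|e|+|w|+|\pi-v|\le v/2$. ∎

### C. Tracking by the Network

Let $H$ be $C^2$, with $H(u,s)=u-p$ for $s\le0$. Let $c(\theta)=(u(\theta),s(\theta))$ be a unit-speed $C^2$ curve in $\{H=0\}$ with $c(\theta)=(p,\theta)$ for $\theta\le0$. Its *condition number* $\kappa(\Lambda)$ is the least $\kappa\ge1$ such that, for all $\theta\in[0,\Lambda]$,

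- the smallest of the $n$ singular values of $DH(c(\theta))$ is at least $1/\kappa$;
- $\|DH\|,\|D^2H\|\le\kappa$ within distance one of $c(\theta)$.

Let $v_0=\delta$ if $\gamma=0$, and $v_0=\delta/(1+\delta t)$ otherwise. Define $t_0$ by $\int_0^{t_0}v_0=1$. We say that the network *tracks* $c$ if there is a function $\theta(t)$, $t\ge t_0$, with $\theta(t_0)=0$ and

$$v_0/2\le\dot\theta\le2v_0,\qquad |z-\mathbf 1\otimes c(\theta)|+|\dot z-v_0\mathbf 1\otimes c'(\theta)|\le\sqrt N\,v_0/2 . \tag{14}$$

**Lemma 2.** There is an absolute constant $c_1>0$ such that solutions of (3), (4) have the following properties.

1. Let $\gamma=0$, $\Lambda\ge1$ and $\delta(1+\Delta)\Lambda N^{17}\kappa(\Lambda)^{16}\le c_1$. Then the network tracks $c$ until $\theta=\Lambda$, which happens by time $(1+2\Lambda)/\delta$.
2. Let $\gamma=\delta/(1+\delta t)$. Suppose that $\kappa(\Lambda)\le\kappa_0e^{\Lambda/64}$ for all $\Lambda\ge0$ and that $\delta(1+\Delta)N^{17}\kappa_0^{16}\le c_1$. Then the network tracks $c$ for all $t\ge t_0$, and $\theta(t)\to\infty$.

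*Proof:* *The initial phase.* On $[0,t_0]$, uniqueness of solutions gives $s^i=-1+\int_0^tv_0\le0$ for all $i$. The error $\xi=(u^i-p)_i$ obeys

$$\ddot\xi+\gamma\dot\xi+A(\xi+\dot\xi)=0 .$$

After reordering coordinates, $A$ is block diagonal, and each block is $\mathcal L$ with one diagonal entry increased by one. By (9), its eigenvalues $a$ lie in $[N^{-2},N+1]$. For small $c_1$ we have $\gamma\le a$.

For an eigencomponent $y$, put $V=\dot y^2+ay^2+by\dot y$ with $b=1/(4N^2)$. Then $V$ lies between $7/8$ and $9/8$ times $\dot y^2+ay^2$, and

$$\dot V\le-(2a-b-2ab)\dot y^2-\tfrac12aby^2\le-V/(9N^2).$$

Since $t_0\ge1/\delta$, the error at $t_0$ satisfies

$$|(\xi,\dot\xi)|\le2N^2\Delta e^{-1/(18N^2\delta)}\le CN^8\Delta\delta^3\le v_0(t_0)^2 .$$

This error is orthogonal to the $s$-directions.

*Regularity of the lifted curve.* Put $\Gamma(\ell)=\mathbf 1\otimes c(\ell/\sqrt N)$. We claim that $\ell=\sqrt N\theta$ is $3N^2\kappa^2$-regular, where $\kappa=\kappa(\theta)$.

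Differentiating $H\circ c=0$ twice gives $|c''|\le\kappa^2$. Within distance one of $\Gamma(\ell)$ we have $\|DR\|\le\kappa+\sqrt N$ and $\|D^2R\|\le\kappa$. Now let $w\perp\Gamma'(\ell)$, and write $w=\mathbf 1\otimes\bar w+\tilde w$, where $\bar w$ is the average of the blocks of $w$. Then $\bar w\perp c'$, and $c'$ spans the kernel of $DH(c)$. With $J_0=DR(\Gamma(\ell))$, (9) gives

$$|\tilde w|\le N|J_0w|,\qquad |\bar w|/\kappa\le|DH(c)\bar w|\le|J_0w|+\kappa|\tilde w| .$$

Hence $|w|\le3N^2\kappa^2|J_0w|$, which proves the claim.

*Conclusion.* Apply Lemma 1 with $v=\sqrt Nv_0$, and set $\theta=\ell/\sqrt N$.

In case 1, take $K=3N^2\kappa(\Lambda)^2$, $I=[t_0,t_0+2\Lambda/\delta]$ and the length $\sqrt N\Lambda$. Both $K^8v$ and $\int_IK^8v^2$ are at most $Cc_1$.

In case 2, take $I=[t_0,\infty)$, infinite length and $K=3N^2\kappa_0^2(1+\delta t)^{1/16}$. The regularity hypothesis holds because $2\int_{t_0}^tv_0\le2\log(1+\delta t)$. Both $K^8v$ and $\int_IK^8v^2$ are at most $CN^{17}\kappa_0^{16}\delta\le Cc_1$. Finally, $\theta\to\infty$ because $\int v_0$ diverges. ∎

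### D. Geometry of the Homotopy Curve

Let $\Psi(u,s)=u-\varphi(s)G(u)$, so that $H=\Psi-p$ in (2). The function $\varphi$ is $C^2$, and for $s>0$ it satisfies

$$s-\tfrac12\le\varphi\le s,\qquad \varphi/s\le\varphi'\le2,\qquad|\varphi''|\le2 .$$

**Lemma 3.**

1. Almost every $p\in P$ is a regular value of $\Psi$. For each regular value $p\in P$, the set $\{H=0\}$ contains a curve $c$ as in Section VI-C, and $s(\theta)\to\infty$ along it.
2. For each $\beta\in(0,1)$ there is a subset of $P$ of measure at most $\beta$ outside which the following holds. For every integer $k\ge1$ and every $\Lambda$ such that $s(\theta)\le k$ on $[0,\Lambda]$,

$$\Lambda\le(2kL)^{Cn}/\beta,\qquad\kappa(\Lambda)\le(2kL/\beta)^{Cn^2}.$$

*Proof:* 1) Sard's theorem applies to $C^2$ maps from $\mathbb R^{n+1}$ to $\mathbb R^n$. For a regular value $p$, the set $\Psi^{-1}(p)$ is a closed one-dimensional $C^2$ submanifold. Its part in $\{s\le0\}$ is the ray $\{p\}\times(-\infty,0]$. The component containing this ray is noncompact, so it is a properly embedded line. Parametrize it by arclength. Injectivity gives $s(\theta)>0$ for $\theta>0$. By (8), the set

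$$Z_k=\{(u,s):\Psi(u,s)\in P,\ 0\le s\le k\}$$

is compact. Therefore $s(\theta)\to\infty$.

2) Within distance one of $Z_k$ we have $\|D\Psi\|,\|D^2\Psi\|\le M_k:=8kL$. Let $\sigma$ be the smallest singular value of $D\Psi$, and let $\mathcal J$ be the product of its $n$ singular values. Put $\alpha=1/(2n)$ and $D(u,s)=\det(I-\varphi(s)DG(u))$. The Cauchy–Binet formula gives $|D|\le\mathcal J\le\sigma M_k^{n-1}$ on $Z_k$. Consequently, where $\sigma>0$,

$$\mathcal J\sigma^{-1-\alpha}\le M_k^{n-1}\sigma^{-\alpha}\le M_k^n|D|^{-\alpha}. \tag{15}$$

We next show that, for every complex $\mu$,

$$\int_0^k|1-\varphi(s)\mu|^{-1/2}ds\le8k . \tag{16}$$

Put $y=\varphi(s)\operatorname{Re}\mu$, so that $|1-\varphi\mu|\ge|1-y|$. The region $y\le1/2$ contributes at most $\sqrt2k$. In the remaining region $dy/ds\ge y/k$, so its contribution is at most

$$k\int_{1/2}^\infty|1-y|^{-1/2}\,\frac{dy}{y}\le6k .$$

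This proves (16). Factor $D$ over the $n$ eigenvalues of $DG(u)$ and apply Hölder's inequality. This gives $\int_0^k|D(u,s)|^{-\alpha}ds\le8k$ for every $u$.

For a regular value $p$, let $I_k(p)$ be the integral of $\sigma^{-1-\alpha}$ with respect to arclength over $\Psi^{-1}(p)\cap Z_k$. On $Z_k$ we have $|u|_\infty\le2kL$. The coarea formula and (15) give

$$\int_PI_k(p)\,dp=\int_{Z_k\cap\{\sigma>0\}}\mathcal J\sigma^{-1-\alpha}\,du\,ds\le8k\,M_k^n(4kL)^n .$$

By Markov's inequality, $I_k(p)$ exceeds $2k^2/\beta$ times this bound on a set of measure at most $\beta/(2k^2)$. Summing over $k$, we obtain

$$I_k(p)\le(2kL)^{Cn}/\beta\quad\text{for all }k\ge1$$

outside a set of measure at most $\beta$. Since $\sigma\le M_k$ on $Z_k$, we have $\Lambda\le M_k^2I_k(p)$, which is the first bound.

For the second bound, take a point of $c$ with $0\le s\le k$, at which $\sigma=\sigma_0$. Write $M=M_{k+1}$. The following arc of length $\sigma_0/M\le1$ lies in $Z_{k+1}$. The function $\sigma$ is $M$-Lipschitz along this arc, so $\sigma\le2\sigma_0$ on it. Thus

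$$I_{k+1}(p)\ge\frac{\sigma_0}M(2\sigma_0)^{-1-\alpha}\ge\frac{\sigma_0^{-\alpha}}{4M}.$$

Hence $1/\sigma_0\le(4MI_{k+1}(p))^{2n}\le(2kL/\beta)^{Cn^2}$. ∎

### E. Proof of Theorem 1 and Corollary 1

Almost every $p$ satisfies Lemma 3 for some $\beta>0$. Fix such a $p$. Since $s(\theta)\le\theta$, the condition number $\kappa(\Lambda)$ grows at most polynomially in $\Lambda$.

*The limit of the curve.* Let $\hat x(\theta)=Q(u(\theta))$. This curve is bounded, and (8) gives

$$r(\hat x(\theta))\le L/\varphi(s(\theta))\to0 .$$

Every limit point of $\hat x$ is therefore a Nash equilibrium. The set of limit points is connected, so it is a single point if there are finitely many equilibria.

In the analytic case we use the o-minimality of the real field expanded by restricted analytic functions and the exponential [27]. The set $\{(u,\tau):\tau\ge1,\ u-\tau G(u)=p\}$ is definable in this structure, because $g$ is evaluated only on a fixed compact set. It has dimension one. By cell decomposition, its part above some level $\tau_0$ is a finite disjoint union of graphs of continuous definable functions of $\tau$. The tail of $(u(\theta),\varphi(s(\theta)))$ is connected, so it lies in one of these graphs. A bounded definable function of one variable has a limit at infinity. Hence $\hat x(\theta)$ converges.

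*Theorem 1.* Polynomial growth gives $\kappa(\Lambda)\le\kappa_0e^{\Lambda/64}$ for some $\kappa_0$. For small $\delta$, Lemma 2(2) and (14) show that $\theta(t)\to\infty$, that the estimates reach consensus, and that

$$|x(t)-\hat x(\theta(t))|\le L\sqrt N\,v_0(t)\to0 .$$

Both claims follow, since $\hat x$ depends only on the game, $Q$ and $p$.

*Corollary 1.* Each run satisfies (4) with $\Delta=\sqrt{Nn}$. Since $\kappa(2m)$ is polynomial in $m$, Lemma 2(1) applies with $\Lambda=2m$ and $\delta=2^{-m}$ for all large $m$. At the end of run $m$ we then have $\theta\in[m/2,2m]$. The recorded profile is within $L\sqrt N2^{-m}$ of $\hat x(\theta)$, which proves the corollary. ∎

### F. Proof of Theorem 2

For $s<1$, (7) reads

$$H=(1-\lambda)\Big(u-\frac\lambda{1-\lambda}g(u)-p\Big).$$

By Sard's theorem, for almost every $p$ the derivative $DH$ is surjective at all zeros with $s<1$. The zeros with $s\ge1$ are equilibria, and there $D_uH=-Dg$ is nonsingular. Thus $0$ is a regular value of $H$.

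As in Lemma 3, the component through $(p,0)$ is a properly embedded curve $c$ with $s(\theta)>0$ for $\theta>0$. By Assumption 3(b), it is bounded while $0\le s<1$. It therefore reaches a point $(x^*,1)$ with $g(x^*)=0$. By the implicit function theorem, it continues along the ray $\{x^*\}\times[1,\infty)$.

Choose $\Lambda$ with $c(\Lambda)=(x^*,3)$. Then $\kappa(\Lambda)$ is finite by compactness. For small $\delta$, Lemma 2(1) gives a time $t^*$ at which

$$|z-\mathbf 1\otimes(x^*,3)|+|\dot z-\delta\,\mathbf 1\otimes(0,1)|\le\sqrt N\delta/2 .$$

While all $s^i>1$, the equations for $\mathbf s=(s^i)_i$ and $\mathbf u=(u^i)_i$ decouple. The first is

$$\ddot{\mathbf s}=-\mathcal L(\mathbf s+\dot{\mathbf s}).$$

The average of $\mathbf s$ is at least $3-\delta/2$ at $t^*$, and it increases at a constant rate of at least $\delta/2$. The quantity $|\dot{\mathbf s}|^2+\mathbf s^T\mathcal L\mathbf s$ is nonincreasing and is $O(\delta^2)$ at $t^*$. By (9), each $s^i$ stays within $O(\delta)$ of the average. So for small $\delta$, all $s^i$ remain above one for all $t\ge t^*$.

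The equation for $\mathbf u$ is then autonomous, $C^1$ and independent of $\delta$. It has the rest point $\mathbf 1\otimes x^*$, with linearization

$$\ddot\xi+A_*(\xi+\dot\xi)=0,\qquad A_*=\mathcal L\otimes I+\operatorname{diag}\{Dg_i(x^*)^TDg_i(x^*)\}.$$

If $\xi^TA_*\xi=0$, then $\xi=\mathbf 1\otimes y$ with $Dg(x^*)y=0$, so $\xi=0$. Hence $A_*$ is positive definite. Each eigenvalue $a$ of $A_*$ contributes the roots of $\mu^2+a\mu+a$, which have negative real parts. The rest point is therefore exponentially stable, with a basin and an exponent independent of $\delta$. For small $\delta$, the state at $t^*$ lies in this basin. ∎

### G. Proof of Theorem 3

Put $k=\lceil L/\varepsilon\rceil+2$, and let $\Lambda$ be the first value of $\theta$ with $s(\theta)=k$. In case 2, Lemma 3 bounds both $\Lambda$ and $\kappa(\Lambda)$ by $(\Theta/\beta)^{Cn^2}$.

For case 1, let $(u,\tau)$ be admissible. If the game is dominant, then $\|(I-\tau Dg)^{-1}\|_\infty\le1$, so the spectral norm of this inverse is at most $\sqrt n$.

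If the game is monotone, put $B=Dg(Q(u))$ and $\Sigma=DQ(u)^{1/2}$. The range of $\Sigma$ is parallel to $X$, so $\Sigma B\Sigma$ has a negative semidefinite symmetric part. The identity

$$(I-\tau B\Sigma^2)^{-1}=I+\tau B\Sigma(I-\tau\Sigma B\Sigma)^{-1}\Sigma$$

then gives $\|(I-\tau DG)^{-1}\|\le1+\tau L^2$.

In both situations, every $p\in P$ is a regular value of $\Psi$, and $\|(D_u\Psi)^{-1}\|\le2\sqrt n\,kL^2$ on $Z_k$. The curve is thus a graph over $s$, with $|du/ds|\le4\sqrt n\,kL^3$ for $s\le k$. Consequently

$$\Lambda\le5\sqrt n\,k^2L^3,\qquad\kappa(\Lambda)\le8\sqrt n\,kL^2,$$

and both are at most $\Theta^C$.

Since $N\le n$, in either case the stated bound on $\delta$, with $C$ large enough, implies the hypothesis of Lemma 2(1). It also gives $(1+2\Lambda)\delta\le1$ and $L\sqrt N\delta\le\varepsilon$.

By (14), $|s^1-s(\theta)|\le1/2$ during tracking. So $s^1$ reaches $1+L/\varepsilon$ before $\theta$ reaches $\Lambda$, and $t_\varepsilon\le(1+2\Lambda)/\delta\le\delta^{-2}$. At time $t_\varepsilon$ we have $\varphi(s(\theta))\ge s(\theta)-1/2\ge L/\varepsilon$. By (8) and (14),

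$$r(\hat x(\theta))\le\varepsilon,\qquad|x(t_\varepsilon)-\hat x(\theta)|\le\varepsilon,$$

where $\hat x(\theta)=Q(u(\theta))$. ∎
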